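\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\h}{\tfrac12}

\title{Leading Singularities and Classical Gravitational Scattering\\ to All Loops at First Self-Force Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the leading singularities of classical gravitational two-body scattering at first order in the mass ratio and at every loop order. Previous classifications end at four loops. We find exactly six geometries beyond polylogarithms: an elliptic curve, two K3 surfaces, one Calabi--Yau threefold and two Calabi--Yau fourfolds. Two are known, two enter at five loops and two at six loops. No further geometry appears at any higher order. It follows that the impulse in this sector, conservative or dissipative and with any spin or tidal couplings, is an iterated integral over these geometries at every order in $G$. It can be singular only at Lorentz factors $0$, $\pm1$ and $\infty$. We give the Picard--Fuchs operators of the new geometries and graphs whose maximal cuts contain them.
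\end{abstract}

\section{Introduction}

A leading singularity is what remains of a loop integral when all its propagators are put on shell and every available residue is taken \cite{BCF}. Maximal cuts solve the homogeneous differential equations of Feynman integrals \cite{PT}, so they decide which special functions an amplitude can contain.

Cachazo and Guevara \cite{CG} applied this idea to the gravitational scattering of two masses $m_A$ and $m_B$. They obtained the classical one-loop amplitude, of order $G^2m_Am_B^2$ plus its mirror image, from a triangle leading singularity. They named the leading singularities at two and three loops as the next problem.

The post-Minkowskian expansion has since been carried to two loops \cite{3PM}, three loops \cite{4PM} and, in large part, four loops \cite{5PM1,5PM2}. A K3 surface appears at three loops and Calabi--Yau threefolds at four \cite{FMW,KNSP}. The most complete classification, by Brammer, Frellesvig, Morales and Wilhelm \cite{BFMW}, covers all four-loop topologies. Calabi--Yau manifolds of growing dimension are expected at higher orders \cite{KNSP}.

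In this work we solve the classification problem, for every number of loops $L$, in the sector
\begin{equation}\label{sector}
G^{L+1}\,m_A^L\,m_B^2
\end{equation}
and its mirror image. For $L=1$ this is the triangle of \cite{CG}, and for $L\ge2$ it is the first self-force (1SF) sector. We write the relative Lorentz factor, momentum and velocity as
\begin{equation}
\gamma=\frac{1+x^2}{2x},\qquad p=\frac{1-x^2}{2x},\qquad v=\frac p\gamma ,\qquad x\in\cD=\mathbb{C}\setminus\{0,\pm1,\pm i\}.
\end{equation}
The most complicated leading singularities in \eqref{sector} turn out to be the two contour integrals
\begin{equation}\label{fourfold}
\oint\frac{dU\,dV\,da\,db}{\sqrt{UV(V+\gamma^2-1)(a-j)(b-1)(a-U)(a-V)(b-U)(b-V)}},\qquad j=0,1 .
\end{equation}
They define double covers of $(\mathbb{P}^1)^4$ branched in degree $(4,4,4,4)$, so they are Calabi--Yau fourfolds by the degree criterion customary in this subject. Each contains an irreducible system of rank five, which we call $\cQ$ for $j=0$ and $\cQ'$ for $j=1$. With $F(y)={}_2F_1(\h,\h;1;y)$, the full list is
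\begin{center}
\begin{tabular}{llclc}
name & geometry & order & period & loops\\ \hline
$\cK$ & K3 (known) & 3 & ${}_3F_2(\h,\h,\h;1,1;1-\gamma^2)$ & 3\\
$\cC$ & threefold (known) & 4 & ${}_4F_3(\h,\h,\h,\h;1,1,1;x^4)$ & 4\\
$\cE$ & elliptic curve & 2 & $F(v^2)$ & 5\\
$\cQ$ & fourfold & 5 & see \eqref{LQ} & 5\\
$\Sym^2\cE$ & K3 & 3 & $F(v^2)^2$ & 6\\
$\cQ'$ & fourfold & 5 & see \eqref{LQp} & 6
\end{tabular}
\end{center}

\paragraph{Theorem 1.} \emph{Take any dimensionally regularized integral of the sector \eqref{sector} in impact-parameter space, with any $L$, any polynomial numerator, and Feynman, retarded or advanced propagators. Every coefficient of its $\epsilon$-expansion continues analytically along all paths in $\cD$ and obeys a Fuchsian differential equation. Each irreducible factor of its minimal equation is equivalent to $d/dx$ or to one of the six operators in the table.}

\paragraph{Theorem 2.} \emph{Each of the six geometries occurs on the four-dimensional maximal cut of a graph with the number of loops given in the table. The fourfold $\cQ$ does not occur below five loops, and $\Sym^2\cE$ and $\cQ'$ do not occur below six.}

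\medskip
By Theorem 1, the differential system of any coefficient can be made block triangular with these operators on the diagonal. Variation of constants then writes the coefficient as an iterated integral. The kernels are built from rational functions with poles outside $\cD$, the six period matrices and their inverses. This fixes the function space of the 1SF impulse at all orders in $G$. We do not compute the coefficients with which the functions enter.

The proof uses the fact that only one chain of propagators in a 1SF diagram is dynamical. This is the basis of the effective theories of \cite{SFEFT}. It also underlies the result of Correia, Isabella and Wolz \cite{CIW} that the Compton amplitude is an elliptic polylogarithm to all orders, which is the closest all-order statement known to us. We write the chain as a product of $2\times2$ matrices and count points over finite fields, a technique familiar from \cite{BS}. In the count, chains of every length lie in one five-dimensional space.

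This paper is organized as follows. Section 2 describes the integrals and the counting problem attached to them. Section 3 solves that problem at all loops and obtains the six geometries. Section 4 justifies the passage from counts to integrals, which completes Theorem 1. It also proves Theorem 2 and gives the differential operators. Section 5 contains a discussion.

\section{Leading Singularities at First Self-Force Order}

\subsection{The Integrals}

We use worldline diagrams \cite{WL}. A classical diagram is a tree whose edges are gravitons and worldline propagators. Deleting the gravitons leaves connected pieces of worldline, which we call sources. Each source carries one power of a mass, so \eqref{sector} has $L$ sources on $A$ and two on $B$. Numerators are arbitrary polynomials. This includes spin, tidal operators and pinched propagators.

Place $A$ at rest at the origin of $d=3-2\epsilon$ spatial dimensions. Body $B$ passes through $\vec r=(1,z,0,\dots)$ at time $z/v$. The tree contains a unique path between the two $B$ sources, which we call the chain. Let it end at $z$ and $z'$, and put
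\begin{equation}
X=\vec r^{\,2}=1+z^2,\quad X'=1+z'^2,\quad Y=\vec r\cdot\vec r\,'=1+zz',\quad t=(z-z')/v .
\end{equation}

\paragraph{Static subtrees.} The rest of the diagram consists of subtrees with only $A$ sources. A subtree with $n$ sources is a sum of polynomials in $\vec r$ times $(\vec r^{\,2})^{-nd/2+\text{integer}}$, because products, derivatives and the inverse Laplacian preserve this form. A subtree attached to an $A$ source is scaleless and vanishes.

\paragraph{The $B$ sources.} Each is a tree of vertices at positions $z_j$. The static subtrees give powers of $1+z_j^2$. The worldline propagators give integer powers of $z_j-z_k$ with step functions.

\paragraph{The chain.} A propagator of energy $2\omega$ is proportional to $\int d\alpha\,\alpha^{-d/2}e^{i[\alpha\omega^2+(\vec r-\vec r\,')^2/\alpha]}$, and $(\vec r^{\,2})^{-a}$ is proportional to $\int ds\,s^{a-1}e^{is\vec r^{\,2}}$. For a chain with $K$ bulk vertices define
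\begin{equation}
M=\mathsf n(\alpha_0)\mathsf m(s_1)\mathsf n(\alpha_1)\cdots\mathsf m(s_K)\mathsf n(\alpha_K),\qquad
\mathsf n(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\quad \mathsf m(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\end{equation}
The integrals over the bulk vertices are Gaussian. Completing one square at a time gives, by induction on $K$,
\begin{equation}\label{mehler}
M_{12}^{-d/2}\exp i\Big[\omega^2\sum_j\alpha_j+\Phi(M)-2\omega t\Big],\qquad \Phi(M)=\frac{M_{22}X-2Y+M_{11}X'}{M_{12}} .
\end{equation}
Numerators multiply this by a polynomial in the variables and in the inverses of $\alpha_j$, $s_j$ and $M_{12}$. After $\alpha_j\to\alpha_j/\omega$ and $s_j\to\omega s_j$, the exponent is $i\omega\Lambda$ with $\Lambda=\sum\alpha_j+\Phi-2t$. The integral over $\omega$ then gives a power of $\Lambda$.

The chain may also pass through $A$ sources, which describes recoil. It then consists of two open chains ending at the origin, each with its own matrix, and their contributions to $\Lambda$ add. By dimensional analysis, whatever lies between them is a power of $|\omega|$ that is an integer at $d=3$.

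\medskip
Every integral is therefore a sum of Euler integrals
\begin{equation}\label{euler}
I=\int_\Gamma\mathcal N\prod_{j=1}^m B_j^{\sigma_j}\,dz\,d\alpha\,ds,\qquad B_j\in\{1+z_j^2,\ z_j-z_k,\ \alpha_j,\ s_j,\ M_{12},\ M_{12}\Lambda\},
\end{equation}
with $x$-independent prefactors. The numerator $\mathcal N$ is a polynomial with coefficients regular on $\cD$. The contour $\Gamma$ is a sum of real chambers, and the $i0$ prescriptions only select the chambers and their phases.

As usual, \eqref{euler} is defined by meromorphic continuation in the exponents. We give an independent exponent to every $B_j$, including $1+z_j^2$ at each vertex on $B$. The $\epsilon$-expansion is a Laurent expansion at the physical point $\sigma^0\in(\h\mathbb Z)^m$. There the exponent of $M_{12}$ is a half-integer. So is the exponent of $s_j$ or $1+z_j^2$ when an odd number of $A$ sources is attached to that vertex.

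\subsection{From Integrals to Counts}

Let $\F$ be a field with $q\equiv1 \bmod 8$ elements, $\chi$ its quadratic character and $\psi$ a non-trivial additive character. Then $\chi(-1)=\chi(2)=1$, and the Gauss sum $\g=\sum\chi(a)\psi(a)$ obeys $\g^2=q$. We write $\delta(a)$ for the indicator of $a=0$. Sums run over $\F$ unless stated otherwise. We will use
\begin{gather}
\sum_a\chi\big((a-U)(a-V)\big)=q\,\delta(U-V)-1,\label{quad}\\
\Sal(y):=\sum_{a\ne0}\chi(a)\psi(a+y/a)=\g\sum_{r^2=y}\psi(2r),\label{sal}\\
\Kl(y^2):=\sum_{a\ne0}\psi(a+y^2/a)=\sum_n\chi(n^2-1)\psi(2ny).\label{kl}
\end{gather}

The count attached to \eqref{euler} is $\mathcal S(x)=\sum\prod_j\chi(B_j)^{2\sigma^0_j}$, summed over the points where no $B_j$ vanishes. Three standard facts relate it to the integral.
\begin{itemize}
\item By the trace formula, $\mathcal S(x)$ is the alternating trace of Frobenius on the compactly supported cohomology twisted by $\prod B_j^{\sigma_j^0}$ \cite{SGA}.
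\item The traces over all extensions of $\F$ determine the alternating sum of these sheaves, as an integer combination of irreducible ones \cite[1.1.2]{Laumon}.
\item In all but finitely many characteristics, the monodromy in $x$ is the same as over $\mathbb C$ \cite{SGA,ESDE}.
\end{itemize}
We call the resulting combination of monodromy representations the \emph{class} of the sum. An $x$-independent factor becomes an integer in the class; in particular $q\to1$ and $\g\to-1$. We write $\doteq$ for equality up to an $x$-independent term. The following statement is proved in section 4.1.

\paragraph{Reduction lemma.} \emph{Suppose the class of $\mathcal S$ is an integer combination of irreducible local systems $\mathcal V_i$ on $\cD$. Then every Laurent coefficient of \eqref{euler} at $\sigma^0$ continues analytically throughout $\cD$ and obeys a Fuchsian equation. Every irreducible constituent of its monodromy is one of the $\mathcal V_i$.}

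\medskip
It is convenient to undo the integral over $\omega$. The sums $\sum_{\omega\neq0}\chi(\omega)\psi(\omega\Lambda)=\g\chi(\Lambda)$ and $\sum_{\omega\ne0}\psi(\omega\Lambda)=q\delta(\Lambda)-1$ show that this only changes the sign of the class.

The sums over the $B$ sources are immediate. Summing a leaf $z_j\neq z_k$ with weight $f(z_j)$ gives a constant minus $f(z_k)$. Each source therefore reduces to a combination of the three weights
\begin{equation}
f_0=1,\qquad f_1=\chi(X),\qquad f_2=\delta(X),
\end{equation}
whose span is closed under products. Terms with $z=z'$ have $t=0$ and do not depend on $x$, so we drop them.

For the chain we work in the group algebra of $SL_2(\F)$. Define
\begin{equation}
W=\sum_\alpha\psi(\alpha)\mathsf n(\alpha),\qquad N=\sum_s\mathsf m(s),\qquad N_\chi=\sum_s\chi(s)\mathsf m(s).
\end{equation}
Put $\mathsf K_\omega(M)=\chi(M_{12})\psi(\omega^2\Phi(M))$, with $\mathsf K_\omega(M)=0$ if $M_{12}=0$, and extend it linearly. Let
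\begin{equation}
\langle u\rangle=\sum_{\omega\ne0}\psi(-2\omega t)\,\mathsf K_\omega(u).
\end{equation}
Rescale $\alpha_j\to\alpha_j/\omega^2$ and $s_j\to\omega^2s_j$ in \eqref{mehler}. Without recoil, the count becomes a combination of
\begin{equation}\label{word}
\sum_{z\ne z'}f(X)f'(X')\,\big\langle(W-1)u_1(W-1)\cdots u_K(W-1)\big\rangle ,
\end{equation}
where $f,f'\in\{f_0,f_1,f_2\}$. Here $u_j=N-1$ at a vertex with an even number of $A$ sources, and $u_j=N_\chi$ at a vertex with an odd number.

\section{Classical Gravitational Scattering at All Loops}

\subsection{Closing the Chain}

We have $W^2=qW$, $N^2=qN$, $NN_\chi=0$ and $N_\chi^2=q-N$. Multiplying $M$ on the left by $\mathsf m(s)$ multiplies $\mathsf K_\omega$ by $\psi(s\omega^2X)$. Hence $N$ and $N_\chi$ at the left end of a word become $qf_2$ and $\g f_1$, and similarly at the right end. Words without $W$ have $M_{12}=0$ and drop out. So we only need $W$ and products of
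\begin{equation}
H=WNW-qW,\qquad \Upsilon=WN_\chi W+\g W .
\end{equation}
Let $Z$ be the group element $-1$, and define
\begin{equation}
R=\sum_{\lambda\ne0}\sum_sW\begin{pmatrix}\lambda&0\\s&1/\lambda\end{pmatrix}W .
\end{equation}
We now show that \emph{all these products lie in the span of $W$, $H$, $R$, $\Upsilon$ and $Z\Upsilon$.}

The elements $WMW$ form the Hecke algebra of the Gelfand--Graev representation \cite{Curtis}. For $u\neq0$ put $T(u)=W\big(\begin{smallmatrix}0&-u\\1/u&0\end{smallmatrix}\big)W$, and let $T[\phi]=\sum_{u\ne0}\phi(u)T(u)$. Since $W\mathsf n(a)=\psi(-a)W$, a matrix with $M_{21}=1/u$ has
\[
WMW=\psi\big(-u(M_{11}+M_{22})\big)T(u).
\]
For diagonal $M$, the element $WMW$ vanishes unless $M=\pm1$. Therefore
\begin{equation}
H=T[\psi(-2u)],\qquad\Upsilon=T[\chi(u)\psi(-2u)]+\g W,\qquad R=T[\Kl(u^2)]+qW+qZW .
\end{equation}
The matrix in the middle of $T(a)T(b)$ is $\big(\begin{smallmatrix}-a/b&0\\ \alpha/ab&-b/a\end{smallmatrix}\big)$. Putting $\alpha=ab/c$ for $\alpha\ne0$ gives the commutative product
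\begin{equation}
T(a)T(b)=q\sum_{c\ne0}\psi\Big(\frac{ab}c+\frac{bc}a+\frac{ca}b\Big)T(c)+q^2\delta(a+b)W+q^2\delta(a-b)ZW .
\end{equation}
Summing over $a$ against $\psi(-2a)$ produces $\Kl((b-c)^2)$. Summing against $\chi(a)\psi(-2a)$ produces $\chi(bc)\Sal((b-c)^2)$. With \eqref{sal} we find
\begin{align}
H\,T[\phi]&=q\,T[\tilde\phi]+q^2\sum_{b\ne0}\phi(b)\big(\psi(2b)W+\psi(-2b)ZW\big),\label{HT}\\
\Upsilon\,T[\phi]&=q\g\sum_{b\ne0}\chi(b)\phi(b)\big(\psi(2b)\Upsilon+\psi(-2b)Z\Upsilon\big),\label{UT}
\end{align}
where $\tilde\phi(c)=\sum_{b\ne0}\Kl((b-c)^2)\phi(b)$.

Equation \eqref{UT} shows that any product containing $\Upsilon$ lies in the span of $\Upsilon$ and $Z\Upsilon$. In \eqref{HT} we use \eqref{kl}. For $\phi=\psi(-2u)$ it gives $\tilde\phi=-\Kl(c^2)$. For $\phi=\Kl(u^2)$ it gives $\tilde\phi=\Kl(c^2)-q\psi(2c)-q\psi(-2c)$, and both remaining sums over $b$ equal $1$. Hence
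\begin{equation}\label{closure}
H^2=q^3W-qR,\qquad HR=qR ,
\end{equation}
which proves the claim. These relations are the reason that long chains bring nothing new.

\subsection{The Five Kernels}

Fix $z\ne z'$, so that $t\ne0$ and $XX'\ne Y^2$. Put $\Delta=X+X'-2Y$. For $M=\mathsf n(\alpha)\big(\begin{smallmatrix}\lambda&0\\s&1/\lambda\end{smallmatrix}\big)\mathsf n(\alpha')$ with $\alpha\alpha'\ne0$, we trade $s$ for $\beta=M_{12}=\alpha\alpha's+\alpha'\lambda+\alpha/\lambda$. Then
\begin{equation}\label{PhiD}
\Phi=\frac X\alpha+\frac{X'}{\alpha'}+\frac{D(\lambda\nu,Y)}\beta,\qquad D(\nu,Y)=\nu X+\frac{X'}\nu-2Y,\qquad\nu=-\frac{\alpha'}\alpha .
\end{equation}

\paragraph{The element $W$.} Here $\mathsf K_\omega(W)=\Sal(\omega^2\Delta)$ with $\Delta=(z-z')^2$. The sum over $\omega$ imposes $t=\pm(z-z')$, which is impossible because $v^2\ne1$. So $\langle W\rangle\doteq0$.

\paragraph{The elements $\Upsilon$ and $Z\Upsilon$.} Absorb $\omega^2$ into $X$, $X'$ and $Y$, set $\lambda=1$, and put $\alpha_+=\alpha+\alpha'$. In $\mathsf K(WN_\chi W)$ the weight is $\chi(s\beta)=\chi(\alpha\alpha')\chi(1-\alpha_+/\beta)$. We sum over all values of $1/\beta$ and subtract the value zero. There are four contributions.
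\begin{itemize}
\item The subtraction gives $-\Sal(X)\Sal(X')$.
\item For $\alpha_+\ne0$ the completed sum is $\g\chi(\alpha_+D)\psi(D/\alpha_+)$, and the total phase becomes $\alpha_++\Delta/\alpha_+$. We have $-\alpha\alpha'D=(\alpha'\vec r+\alpha\vec r\,')^2$. Summing its character at fixed $\alpha_+$ gives in all $-\g[\chi(\Delta)+\chi(X)+\chi(X')]\Sal(\Delta)$.
\item The terms with $\alpha_+=0$ give $-q\delta(\Delta)$.
\item The terms with $\alpha=0$ or $\alpha'=0$ give $\g[\chi(X)+\chi(X')]\Sal(\Delta)$.
\end{itemize}
The last three add up to $-\g\Sal(\Delta)$, which cancels $\g\mathsf K(W)$. This used only $XX'\neq Y^2$, and $Z$ acts as $Y\to-Y$. Hence
\begin{equation}\label{swave}
\mathsf K_\omega(\Upsilon)=\mathsf K_\omega(Z\Upsilon)=-\Sal(\omega^2X)\Sal(\omega^2X').
\end{equation}

The sum over $\omega$ now imposes $r+r'=t$, where $r^2=X$ and $r'^2=X'$. Write $z=(u-1/u)/2$ and $r=(u+1/u)/2$, and similarly for $z'$ and $r'$. For $z\ne z'$ the condition is $u'=x^2u$, with $u\ne\pm i/x$. The weights $f$ and $f'$ are constant except at $u=\pm i$ and $u=\pm i/x^2$. These six points are distinct for $x\in\cD$, so the total is independent of $x$.

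\paragraph{Recoil.} For a chain ending at the origin, $\Phi=M_{22}X/M_{12}$. Summing over $\mathsf n(\alpha)M$ gives
\[
\mathsf K_\omega(WM)=\chi(M_{22})\,\psi(-M_{12}/M_{22})\Sal(\omega^2X),
\]
or zero if $M_{22}=0$. Two open chains therefore give a multiple of \eqref{swave}, with weights in the span of the $f_j$. Recoil diagrams of any length thus have constant counts.

\paragraph{The elements $H$ and $R$.} The sum of \eqref{PhiD} over $\beta$ gives $\g\chi(D(\lambda\nu,Y))$. After rescaling $\alpha$ and $\alpha'$ by $\omega$, the sum over $\omega$ imposes
\[
\alpha(1-\nu)+(X-X'/\nu)/\alpha=2t .
\]
Up to a term independent of $t$, the number of solutions $\alpha\ne0$ is $\chi(D(\nu,\Xi))$, where $2\Xi=X+X'-t^2$.

It remains to add the terms with $\alpha=0$, and symmetrically those with $\alpha'=0$. The former are
\[
q\,\delta(X)\sum_{\alpha'\ne0}\chi(\alpha'\lambda)\,\psi\big(\alpha'+\omega^2(X'-2Y/\lambda)/\alpha'\big).
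\]
For $\lambda=1$ this is a multiple of $\mathsf K_\omega(W)$. Summed over $\lambda$ it is $q\g\,\delta(X)\chi(Y)\Kl(\omega^2X')$, and the sum over $\omega$ turns the last factor into $q\chi(\Xi)$ plus a constant. With $P(Y)=\sum_{\nu\ne0}\chi(D(\nu,Y))$ we obtain
\begin{align}
\langle H\rangle&\doteq q\g\sum_{\nu\ne0}\chi\big(D(\nu,Y)D(\nu,\Xi)\big),\label{Hker}\\
\langle R\rangle&\doteq q\g\big[P(Y)P(\Xi)+q\big(\delta(X)+\delta(X')\big)\chi(Y\Xi)\big].\label{Rker}
\end{align}

\subsection{Sums Along the Worldline}

Define an Euler transform and five functions by
\begin{equation}\label{defs}
\begin{gathered}
\E[\phi](y)=\sum_b\chi(b-y)\phi(b),\qquad e(y)=\chi(y(y-1)),\\
\ell=\E[e],\qquad k=\E[e\ell],\qquad w=\E[\chi k],\qquad c=\E[\ell^2].
\end{gathered}
\end{equation}
Linear substitutions give $\ell(1/y)=\chi(y)\ell(y)$ and $\ell(y/(y-1))=\chi(y-1)\ell(y)$. In particular $\ell(-p^2)=\ell(v^2)$.

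Put $z=i\zeta$ and $z'=i\zeta'$, with $\rho=(\zeta-\zeta')/2$ and $\tau=(\zeta+\zeta')/2$. Then $Y^2-XX'=4\rho^2$ and $\Xi=Y+2\rho^2/p^2$. The quadratic polynomial
\begin{equation}
\Pi(V)=V^2-YV+\rho^2
\end{equation}
has $\Pi(0)=\rho^2$, $\Pi(1)=\tau^2$ and discriminant $XX'$.

Consider first $X=0$. Both \eqref{Hker} and \eqref{Rker} are then, up to constants, multiples of $\chi(Y\Xi)=\chi(V+p^2)$, where $V=Y/2$ and $X'=4V(1-V)$. The sum over $z'$ gives $\ell(v^2)$ for the weight $f_1$ and a constant for the other two. So every term containing $\delta(X)$ or $\delta(X')$ is a multiple of $\ell(v^2)$ plus a constant.

For the other terms, use $\eta=(\nu X+X'/\nu)/2$ as the variable. Each $\eta$ has $1+\chi(\eta^2-XX')$ preimages, where the $1$ is absent if exactly one of $X$ and $X'$ vanishes. The $1$ only contributes constants, as do the points $X=X'=0$. Now substitute $\eta=Y-2\rho^2/V$, for which
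\[
\eta^2-XX'=\frac{4\rho^2\,\Pi(V)}{V^2},\qquad \eta-\Xi=-\frac{2\rho^2(V+p^2)}{p^2V}.
\]
Denote by $H_{jk}$ and $R_{jk}$ the sums of \eqref{Hker} and of the first term of \eqref{Rker} against $f_j(X)f_k(X')/q\g$, for $j,k\in\{0,1\}$. Up to constants, each is a single Euler transform $\sum_V\chi(V+p^2)\,\Omega(V)$, with
\begin{equation}
\Omega^H_{jk}=\sum_{\zeta\ne\zeta'}f_jf_k'\,\chi(\Pi(V)),\qquad
\Omega^R_{jk}=\sum_U\chi(UV)\sum_{\zeta\ne\zeta'}f_jf_k'\,\chi(\Pi(U)\Pi(V)).
\end{equation}
The values of $\Omega$ at $V=0,1$ contribute constants. By \eqref{quad}, so do the functions $1$, $\chi(V)$, $\chi(V-1)$ and $\ell(V)$. We write $\approx$ for equality modulo all of these.

\paragraph{Summing over roots.} Let $\mathcal G$ be any function of a monic quadratic polynomial, and let $\mathcal G_{ab}$ be its value on the one with roots $a,b$. Then
\begin{align}
\sum_{\zeta,\zeta'}\mathcal G(\Pi)&=\sum_{\Pi}\big(1+\chi(\Pi(0))\big)\big(1+\chi(\Pi(1))\big)\mathcal G(\Pi),\label{r0}\\
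\sum_{\zeta,\zeta'}(1+f_1f_1')\,\mathcal G(\Pi)&=\sum_{a,b}\big(1+\chi(ab)\big)\big(1+\chi((a-1)(b-1))\big)\mathcal G_{ab},\label{r1}\\
\sum_{\zeta,\zeta'}f_1\,\mathcal G(\Pi)&=\sum_{a,b}\big(e(a)+\chi(a(b-1))\big)\mathcal G_{ab}.\label{r2}
\end{align}
The first identity counts $\rho$ and $\tau$. The second holds because $1+\chi(XX')$ counts ordered pairs of roots.

For the third, put $\zeta=(u+1/u)/2$ and $\zeta'=(u'+1/u')/2$, which introduces the weight $(1+f_1)(1+f_1')$. The roots are $-(\mu-1)^2/4\mu$ for $\mu=uu'$ and for $\mu'=u/u'$. Each pair $(\mu,\mu')$ has $1+\chi(\mu\mu')$ preimages. Over a given root $a$ there are $1+e(a)$ values of $\mu$, and their characters add up to $\chi(a)+\chi(a-1)$. Subtracting \eqref{r1} and using the symmetry $\zeta\leftrightarrow\zeta'$ gives \eqref{r2}.

\paragraph{The sums for $H$.} With the diagonal $\zeta=\zeta'$ included, the sums for $jk=00,\,01,\,11$ are $q$, $1$ and $\ell(V)^2+2-q$. On the diagonal $\Pi=V(V-1+\zeta^2)$, which contributes $-\chi(V)$, $\chi(V)(\ell(V)-1)$ and $-\chi(V)-2$. Hence
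\begin{equation}\label{OmH}
\Omega^H_{00}\approx0,\qquad\Omega^H_{01}\approx-\chi(V)\ell(V),\qquad\Omega^H_{11}\approx\ell(V)^2 .
\end{equation}

\paragraph{The sums for $R$.} After summing over $U$, a diagonal point contributes $-\chi(X(V-X))$. Its sum over $\zeta$ is $1-\ell(V)$ for $jk=00,11$ and $1+2\chi(V)$ for $jk=01$. We may therefore include the diagonal. Let $C_{jk}(U,V)$ be the resulting sum over $\zeta$ and $\zeta'$. For $S\subset\{0,1\}$ define
\[
E_S=\sum_a\chi\Big((a-U)(a-V)\prod_{s\in S}(a-s)\Big).
\]
Equations \eqref{r0}--\eqref{r2} give
\begin{equation}\label{Cs}
C_{00}=3q-1-E_{01},\qquad C_{01}=E_\emptyset E_{01}+E_0E_1,\qquad C_{00}+C_{11}=E_\emptyset^2+E_0^2+E_1^2+E_{01}^2 .
\end{equation}

The first formula needs a comment. The four terms of \eqref{r0} are the coefficients of $T^2$ in the $L$-polynomials of quadratic characters with two, three and four finite branch points. These polynomials are $1-T$, $1+E_ST+qT^2$ and $(1-T)(1+(E_{01}+1)T+qT^2)$. This assumes that $U,V,0,1$ are distinct. Summing directly over $\rho$ and $\tau$ gives $C_{00}(V,V)=q^2-q+e(V)$ and $C_{00}(1,V)=q+\chi(V-1)$. Both differ from \eqref{Cs} by constants, which we can ignore.

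By \eqref{quad} we have $E_\emptyset=q\delta(U-V)-1$, $E_{01}(V,V)=-1-e(V)$ and $\sum_U\chi(U)E_{01}=-\ell(V)$. For the other terms put $y=V/(V-1)$.
\begin{itemize}
\item If $U=(1-V)(\eta-y)$, linear changes of $a$ give $E_1=\chi(V-1)\ell(\eta)$ and $E_0=\chi(V)\ell(\eta/y)$.
\item If $U=y/(y-\eta)$, the map $a\mapsto y(1-1/a)$ gives $(E_{01}+1)^2=\ell(\eta)^2$.
\end{itemize}
It follows that $\sum_U\chi(UV)E_0^2$ is constant, and that
\begin{gather}
\sum_U\chi(UV)E_1^2=\chi(y)c(y),\qquad\sum_U\chi(UV)(E_{01}+1)^2=\chi(y-1)c(y),\\
\sum_U\chi(UV)E_0E_1=\chi(y)\sum_\mu\chi(\mu-1)\ell(\mu)\ell(y\mu)=\chi(y)\big(w(y)+1\big).
\end{gather}
For the last step, write $\ell(y\mu)=\sum_b\chi(b(\mu b-1)(b-y))$ for $\mu\ne0$, and then send $\mu\to1/\mu$.

Finally, $\chi(V+p^2)=\chi(y-v^2)\chi(y-1)$, and \eqref{quad} gives $\E[c]\doteq q\ell^2$. Collecting terms,
\begin{equation}\label{answer}
\begin{aligned}
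H_{00}&\doteq0,&R_{00}&\doteq k,\\
H_{01}&\doteq-k,&R_{01}&\doteq\E[ew]+k+(1-q)\ell,\\
H_{11}&\doteq c(1-\gamma^2),\qquad&R_{11}&\doteq\E[ec]+q\ell^2+k .
\end{aligned}
\end{equation}
Functions without an argument are evaluated at $v^2$. These identities hold at every point of $\cD$ over every $\F$. Every count at every loop order is thus a combination of the functions in \eqref{answer}, $\ell(v^2)$ and a constant.

\subsection{The Six Geometries}

The transform $\E$ is described by Katz's middle convolution \cite{Katz}, which we use in the following form. Let $\mathcal V$ be an irreducible local system of rank $n\geq2$ on $\mathbb P^1\setminus\{0,1,\infty\}$, or the rank-one system of $e$. Record its local monodromies as the triple $(T_0,T_1,-T_\infty)$, and let $J_m^\pm$ denote a Jordan block of size $m$ with eigenvalue $\pm1$.

The middle convolution $\mathcal V'$ is then irreducible. Its rank is $\sum\operatorname{rk}(T-1)-n$, summed over the triple. Each entry of the triple changes by
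\[
J_m^+\to J_{m-1}^-,\qquad J_m^-\to J_{m+1}^+,
\]
and is padded with blocks $J_1^+$. The class of $\E[\mathcal V]$ is $-\mathcal V'$ plus multiples of $1$, $\chi(y)$ and $\chi(y-1)$, which come from the local invariants.

Multiplication by $e$ flips the signs of the first two entries. Multiplication by $\chi$ flips the first and the third. The function $\ell$ has class $-\cE$, and $\ell^2$ has class $\Sym^2\cE+1$, where $\Sym^2\cE$ has the triple $(J_3^+,J_3^+,J_3^-)$. We obtain
\begin{center}
\begin{tabular}{lcclll}
function & system & rank & $T_0$ & $T_1$ & $-T_\infty$\\ \hline
$\ell$ & $\cE$ & 2 & $J_2^+$ & $J_2^+$ & $J_2^+$\\
$k$ & $\cK$ & 3 & $J_3^+$ & $J_3^+$ & $J_1^-\oplus2J_1^+$\\
$w$ & (auxiliary) & 4 & $J_4^+$ & $J_2^-\oplus2J_1^+$ & $2J_2^+$\\
$\E[ew]$ & $\cQ$ & 5 & $J_5^+$ & $J_1^-\oplus2J_2^+$ & $2J_1^-\oplus3J_1^+$\\
$c$ & $\cC$ & 4 & $J_2^-\oplus2J_1^+$ & $J_2^-\oplus2J_1^+$ & $J_4^+$\\
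$\E[ec]$ & $\cQ'$ & 5 & $J_1^-\oplus2J_2^+$ & $J_1^-\oplus2J_2^+$ & $J_3^-\oplus2J_1^+$
\end{tabular}
\end{center}

The rank-one remainders add nothing to the list. After multiplication by $e$ or $\chi$, their transforms are again of rank one, except for $\E[e]=\ell$. One more step can only produce $\E[e\ell]=k$.

The maps $x\mapsto v^2$ and $x\mapsto1-\gamma^2$ are unramified coverings of $\mathbb P^1\setminus\{0,1,\infty\}$ by $\cD$, with group $\mathbb Z_2^2$. They trivialize $\chi(y)$ and $\chi(y-1)$. An irreducible system pulls back to a direct sum of one, two or four pieces of equal rank. So the systems of odd rank stay irreducible. The systems $\cE$ and $\cC$ do too, because each has a single Jordan block at one point. The six systems are distinguished by their ranks and local monodromies.

The class of every count is therefore a combination of the trivial system and the six systems of the introduction. Together with the reduction lemma, this proves Theorem 1.

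\section{More on the Geometries: Meaning and Higher Loops}

\subsection{Counts Control the Full Integrals}

We now prove the reduction lemma. The difficulty is that a count sees only an alternating sum of cohomology groups, in which geometries might cancel. For generic exponents there is only one group, so they cannot. The argument adapts generic vanishing \cite{GL} and the use of Euler characteristics to count master integrals and locate singularities \cite{BBKP,FMT}. See \cite{DHPV} for the relation between factors of differential operators and geometry.

\paragraph{Generic exponents.} Let $\pi:\mathcal X\to\cD$ be the family of complements of $\prod B_j=0$, and let $\mathcal L_\sigma$ be the local system of $\prod B_j^{\sigma_j}$. The $B_j$ include all $\alpha_j$, $s_j$ and $1+z_j^2$, so the map $(x,B):\mathcal X\to\cD\times(\mathbb C^*)^m$ is finite.

Choose a normal-crossing compactification of $\mathcal X$ over $\cD\times(\mathbb P^1)^m$. Along each boundary divisor some $B_j$ has a zero or a pole. For generic $\sigma$ the monodromy around every such divisor is non-trivial, and hence $R\pi_!\mathcal L_\sigma=R\pi_*\mathcal L_\sigma$. Since $\pi$ is affine, Artin's theorem makes this a perverse sheaf up to a shift \cite{BBD}.

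The Euler characteristic of its stalks does not depend on $\sigma$. By the hypothesis at $\sigma^0$, it does not depend on $x$ either. A perverse sheaf on a curve with constant stalk Euler characteristic has no vanishing cycles, so it is a local system in a single degree. For generic $\sigma$, the integrals are therefore holomorphic on the universal cover of $\cD$. They transform in one representation $\varrho_\sigma$, of some dimension $r$.

\paragraph{Characters.} Remove finitely many points from $\cD$, so that $\pi$ is a locally trivial fibration, and let $\Gamma_1$ be the fundamental group of what remains. A fibre has a $\mathbb Z^m$-cover on which all $\log B_j$ are defined. The chains of this cover form, up to homotopy, a finite free complex over the Laurent polynomials in the $e^{2\pi i\sigma_j}$.

By Hopf's trace formula, the alternating trace of a loop on twisted homology is such a Laurent polynomial. For generic $\sigma$ it equals $\pm\operatorname{tr}\varrho_\sigma$. At $\sigma^0$ it is the character of the class of $\mathcal S$.

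Let $\mathfrak a\subset\mathbb C[\Gamma_1]$ be the ideal that annihilates all the $\mathcal V_i$. For $a\in\mathfrak a$, the traces of all powers of $\varrho_\sigma(a)$ vanish at $\sigma^0$. The characteristic polynomial of $\varrho_\sigma(a)$ therefore has the form
\begin{equation}\label{CH}
T^r+\sum_{j<r}c_j(\sigma)T^j,\qquad c_j(\sigma^0)=0 .
\end{equation}

\paragraph{Laurent coefficients.} For generic $\sigma$, the continued integral over a chamber equals the integral over a compact twisted cycle \cite{AK}. After multiplication by a holomorphic function of $\sigma$, the integral $I$ becomes an integral $J(x,\sigma)$ over a compact cycle of the cover. This is entire in $\sigma$, and the Laurent coefficients of $I$ are linear combinations of its Taylor coefficients.

The function $J$ is regular at the removed points for generic $\sigma$, and hence for all $\sigma$ by Cauchy's formula. The homology of the cover is finitely generated over the Laurent polynomials. So the continuations of the Taylor coefficients up to order $n$ span a finite-dimensional space. They are periods with logarithmic insertions, so they have regular singularities \cite{Deligne}.

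By \eqref{CH} and the Cayley--Hamilton theorem, $a^r$ raises the order of vanishing of $J$ at $\sigma^0$ by at least one. The same holds for every continuation of $J$. Thus $a^{r(n+1)}$ annihilates the space just described.

On any irreducible constituent of that space, the image of $\mathfrak a$ is an ideal of nilpotent elements in a full matrix algebra, and so it is zero. The constituent is then a module over $\mathbb C[\Gamma_1]/\mathfrak a=\prod_i\operatorname{End}\mathcal V_i$, which means that it is one of the $\mathcal V_i$. This proves the lemma.

\subsection{Five- and Six-Loop Examples}

Let $\Gamma_K^{a,b}$ be the graph whose chain has $K$ quartic vertices, each joined directly to two $A$ sources. Its $B$ sources are single vertices, joined to $a$ and $b$ further $A$ sources. It has $2K+a+b$ loops.

Let $\mathcal Y_\kappa$ be the variety of four-dimensional loop momenta with all gravitons on shell, at transverse momentum transfer $\vec\kappa$. If a system has a non-zero coefficient in the class of $\#\mathcal Y_\kappa$ for $\vec\kappa^{\,2}=1$, then it occurs in the cohomology of the maximal cut.

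We first pass to impact parameter. By homogeneity, $\#\mathcal Y_\kappa$ depends only on whether $\vec\kappa$ is zero, null, or of square or non-square norm. Label the last two cases by $\pm$. For a unit impact parameter $\hat b$,
\begin{equation}
\sum_{\vec\kappa}\psi(\vec\kappa\cdot\hat b)\,\#\mathcal Y_\kappa=\#\mathcal Y_0-2\#\mathcal Y_{\rm null}+\frac{\#\mathcal Y_++\#\mathcal Y_-}2+q\,\frac{\#\mathcal Y_+-\#\mathcal Y_-}2 .
\end{equation}
The first two varieties carry a scaling action, combined with a transverse rotation in the null case. Its fixed set does not depend on $x$, so their classes are constant. The variety $\mathcal Y_-$ is the twist of $\mathcal Y_+$ by the reflection of longitudinal momenta. The last two terms are thus traces on the even and odd cohomology of $\mathcal Y_+$ under this reflection, and their classes add up to that of $\mathcal Y_+$.

The left side can be evaluated in position space. A cut static line becomes $q\chi(\vec r^{\,2})+q^2\delta^3(\vec r)$, so a pair of them becomes $q^2(1-\delta(\vec r^{\,2}))+q^4\delta^3(\vec r)$. A cut line of the chain with $\omega\ne0$ becomes $q^2W$, acting on functions on $\F^3$ in the Weil representation \cite{Ger}. In this representation $M$ has kernel $\g^{-3}\mathsf K_\omega(M)$ if $M_{12}\ne0$. Otherwise its kernel is supported on $\vec r\parallel\vec r\,'$, which means $z=z'$.

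Terms with $\omega=0$ do not depend on $x$. Terms with $\delta^3(\vec r)$ are of recoil type, so they do not either. What remains is \eqref{word} with the word $W(q-N)W\cdots(q-N)W$, and with weights $f_0$, $f_1$, $f_0-f_2$ for $a=0,1,2$.

We have $W(q-N)W=(q^2-q)W-H$. By \eqref{closure}, the class of the word is that of $-H$ for $K=1$ and that of $-R$ for $K=2$. Also, the sum of \eqref{Hker} against $f_2f_1'/q\g$ is $-2\ell(v^2)$ plus a constant. Up to sign and trivial systems, \eqref{answer} now gives
\begin{center}
\begin{tabular}{ccl}
graph & loops & class of the maximal cut\\ \hline
$\Gamma_1^{0,1}$ & 3 & $\cK$\\
$\Gamma_2^{0,0}$ & 4 & $\cK$\\
$\Gamma_1^{1,1}$ & 4 & $\cC$\\
$\Gamma_1^{2,1}$ & 5 & $\cK+2\cE$\\
$\Gamma_2^{0,1}$ & 5 & $\cQ+{}$multiples of $\cK$ and $\cE$\\
$\Gamma_2^{1,1}$ & 6 & $\cQ'+\Sym^2\cE+{}$multiples of $\cK$ and $\cE$
\end{tabular}
\end{center}
The first three rows reproduce the two geometries found at 1SF order by integration by parts and by Baikov representations \cite{KNSP,BFMW}. This is an independent check of the method. The elliptic curve $\cE$ is absent from the four-loop classification \cite{BFMW}.

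Conversely, $R$ arises only from words with two factors of $N$. Each factor needs at least two $A$ sources, and each weight $f_1$ needs one more. So $R_{01}$ requires five loops and $R_{11}$ requires six. This proves Theorem 2. The terms $E_0E_1$ and $E_1^2$ in \eqref{Cs}, which produce $\cQ$ and $\cQ'$, are the counts of the fourfolds \eqref{fourfold}.

\subsection{Picard--Fuchs Operators}

Over $\mathbb C$, the character $\chi$ is replaced by an inverse square root and $\E$ by an Euler integral. The transform $\E[\chi\,\cdot\,]$ multiplies the $n$th Taylor coefficient by $(\h)_n/n!$, and we call this operation $\mathsf A$. It acts in a simple way on recurrences, so the operators follow from \eqref{defs}. Below, $\theta$ is the logarithmic derivative in the variable shown.

The curve $\cE$ has the operator $\theta^2-y(\theta+\h)^2$ with $y=v^2$. Its symmetric square is
\[
\theta^3-y(\theta+\h)(2\theta^2+2\theta+1)+y^2(\theta+1)^3 .
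\]
The form \eqref{OmH} of $\cK$ gives the period $\mathsf AF={}_3F_2(\h,\h,\h;1,1;1-\gamma^2)$.

The threefold has the period $\varpi_{\cC}=\mathsf A(F^2)$ in the variable $1/\gamma^2$. As a function of its argument $u$, it is annihilated by
\begin{equation}\label{Lc}
\theta^4-u(\theta+\h)^2(2\theta^2+2\theta+1)+u^2(\theta+\h)(\theta+1)^2(\theta+\tfrac32).
\end{equation}
Substituting $u=4x^2/(1+x^2)^2$ gives $\varpi_\cC=(1+x^2)\,{}_4F_3(\h,\h,\h,\h;1,1,1;x^4)$, which is the period found in \cite{KNSP}.

\paragraph{The five-loop fourfold.} The period of $w$ is $\varpi_w=\mathsf A^2[(1-y)^{-1/2}F]$. It is annihilated by
\[
\theta^4-y(\theta+\h)^2(2\theta^2+2\theta+\tfrac34)+y^2(\theta+\h)^2(\theta+\tfrac32)^2,
\]
a Hadamard product of the type tabulated in \cite{AESZ}. Then
\[
\varpi_\cQ=\mathsf A[(1-y)^{-1/2}\varpi_w]=1+\tfrac{11}{32}y+\tfrac{6867}{32768}y^2+\cdots,\qquad y=v^2 .
\]
Conjugating the operator by $(1-y)^{1/2}$ and applying $\mathsf A$ gives
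\begin{align}
\mathcal L_\cQ={}&\theta^5-y(\theta+\h)\big(3\theta^4+6\theta^3+\tfrac{25}4\theta^2+\tfrac{13}4\theta+\tfrac{11}{16}\big)\nonumber\\
&+y^2(\theta+\h)(\theta+1)(\theta+\tfrac32)\big(3\theta^2+6\theta+\tfrac{17}4\big)\nonumber\\
&-y^3(\theta+\h)(\theta+1)(\theta+\tfrac32)(\theta+2)(\theta+\tfrac52).\label{LQ}
\end{align}
Its point of maximal unipotent monodromy is the static limit $v=0$.

There is a simple description in the variable $\xi=(\gamma-1)/(\gamma+1)$, for which $y=4\xi/(1+\xi)^2$. On the $\xi$-line the monodromy is $J_5^+$ at $0$ and $\infty$, it is $2J_2^+\oplus J_1^+$ at $1$, and it is trivial elsewhere. The system is self-dual of rank five, so it lifts from $SO_5$ to $Sp_4$. The lift can be chosen to have $J_4^+$ at $0$ and a transvection at $1$. Irreducibility then forces $J_4^-$ at $\infty$, and Levelt's theorem \cite{BH} identifies the lift as hypergeometric. Thus $\cQ$ is the rank-five part of the exterior square of the system of ${}_4F_3(\h,\h,\h,\h;1,1,1;\xi)$.

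\paragraph{The six-loop fourfold.} Use the symmetry $c(y)=c(1-y)$ and the variable $u=1-V$. The period of $\E[ec]$ is then
\[
\frac1{2\gamma}\int_0^{\gamma^2}\frac{\varpi_\cC(u)\,du}{\sqrt{(1-u)(\gamma^2-u)}}=1+\tfrac12\gamma^2+\tfrac{161}{480}\gamma^4+\cdots .
\]
We conjugate \eqref{Lc} by $(1-u)^{1/2}$ and multiply the $n$th coefficient by $n!/(\tfrac32)_n$. With $u=\gamma^2$ this gives
\begin{align}
\mathcal L_{\cQ'}={}&\theta^3(\theta^2-\tfrac14)-u(\theta+\h)\big(3\theta^4+6\theta^3+\tfrac{13}2\theta^2+\tfrac72\theta+\tfrac34\big)\nonumber\\
&+u^2(\theta+1)^3\big(3\theta^2+6\theta+\tfrac{19}4\big)-u^3(\theta+1)^2(\theta+\tfrac32)(\theta+2)^2 .\label{LQp}
\end{align}
This operator has no point of maximal unipotent monodromy. The orders of \eqref{LQ} and \eqref{LQp} equal the ranks found in section 3.4, so both are irreducible.

\section{Discussions}

We have extended the study of classical leading singularities from the one-loop triangle to its whole mass sector. The geometries become more complicated up to six loops and then stop changing. The cause is the pair of relations \eqref{closure}. A third even scattering of the exchanged graviton off the heavy body produces nothing that two have not already produced.

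The result uses only the propagators and the tree structure of the diagrams. It applies to the impulse and the spin kick, and to any theory of massless fields with polynomial vertices. At five loops, the next order to be computed, it says that $\cE$ and $\cQ$ are the only new geometries in this sector.

We have not shown that the new geometries survive in a given observable. At four loops the threefold enters the dissipative 1SF impulse but not the conservative one \cite{5PM1}. Such cancellations have been traced to the ultraviolet structure of the integrand \cite{BJMR}. It would be interesting to know whether the fourfolds cancel in the same way.

The restriction to first order in the mass ratio is essential. At second order there are other geometries \cite{FMW,KNSP}, and there is a singularity at $\gamma=3$ \cite{5PM2,Schwartz}. Theorem 1 excludes such a singularity at first order for every $L$. With three $B$ sources the chain becomes a tree with three ends, and a single product of matrices no longer describes it. Whether the list of geometries is finite at that order is a question we leave open.

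\end{document}
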